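\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title[Barnes-Wall sections and strongly perfect lattices]{Sections of the Barnes-Wall lattices and the number of strongly perfect lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Ck}{{\mathcal{C}}_k}
\newcommand{\Gk}{{\mathcal{G}}_k}
\newcommand{\PP}{{\mathcal{P}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
We compute all the Rankin invariants of all the Barnes-Wall lattices. The
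answer involves sums of binary digits, and the minimal sections of dimension
$2^j\geq 8$ form a known Grassmannian packing. We then show that strongly
perfect lattices are abundant: in dimension $n=2^k$ there are
$\exp(\Theta(n^2\log n))$ of them. At least $n^{(1/4-o(1))n^2}$ have a
spherical $7$-design as set of minimal vectors, no automorphism other than
$\pm I$, a dual which is not even strongly eutactic, and the Minkowski-Hlawka
density up to a constant factor. Variants give lattices whose minimal
sections are Grassmannian $6$-designs, and even unimodular lattices.
\end{abstract}

\maketitle

\section{Introduction}

A lattice is strongly perfect when its minimal vectors form a spherical
$4$-design. Venkov proved that such a lattice is a local maximum of the
Hermite function (\cite{V}). Bachoc, Coulangeon and Nebe proved the same for
the Rankin function $\gamma_m$, when the minimal $m$-sections form a
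Grassmannian $4$-design (\cite{BCN}). In \cite{Ba}, Bachoc showed that the
Barnes-Wall lattices $BW_n$, $n=2^k$, satisfy this condition for all $m$ at
once. This paper deals with two questions that arise from her work.

The first is to find the values of these local maxima. The proof in
\cite{Ba} applies to every orbit of $\Aut(BW_n)$, and so does not tell which
sections are minimal. For $m\leq 8$ their determinant is forced by the Hermite
constants. In general, Rankin invariants are hard to compute even for a single
lattice (see \cite{F2}, \cite{CO}). Griess has studied the sublattices of
$BW_n$ fixed by involutions (\cite{G}). The only general lower bound that we
know for the determinant of a section of $BW_n$ is the one given by
Minkowski's theorem, applied to stabilizer states by Kalra and Sinha
(\cite{KS}).

The second is whether strongly perfect lattices are rare. They are in small
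dimensions, where they have been classified. The known examples in large
dimensions are explained either by their automorphism group or by modular
forms (\cite{V}, \cite{BV}). The series of Hu and Nebe (\cite{HN}), which is
of the first kind, has polynomially many members in dimension $4^r$. In the
table of \cite{Ba}, a single lattice, $K'_{21}$, has neither explanation, and
it is also the only one whose dual is not strongly perfect. Bachoc expected
large dimensions to behave quite differently. We confirm this in a strong
form: in dimension $n=2^k$, the logarithm of the number of strongly perfect
lattices has order $n^2\log n$. This is the order of van Woerden's upper bound
for the number of \emph{all} perfect lattices (\cite{W}).

Section 2 collects the definitions and the classical facts that we use. In
\S 3 we determine $\gamma_m(BW_n)$ for all $m$ and $n$. The proof is an
induction along the squaring construction, in the spirit of Wei's computation
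of the generalized Hamming weights of the Reed-Muller codes (\cite{Wei}). The
new ingredients are an inequality involving principal angles, and an averaging
argument which selects a splitting of $BW_n$ suited to the given section. The
case of equality identifies the minimal sections of dimension $2^j\geq 8$ with
the Grassmannian packings of \cite{CHRSS}.

In \S 4 we count strongly perfect lattices. The Hermite invariant of $BW_n$ is
only $\sqrt{n/2}$, so there is room to add many cosets without changing the
minimal sections of small dimension. We choose these cosets at random, as in
Rogers' proof of the Minkowski-Hlawka theorem (\cite{R}). In \S 5 the same
method gives even unimodular examples.

The lattices of \S 4 and \S 5 are not generated by their minimal vectors, and
their designs are those of $BW_n$. In particular we do not answer the question
whether the minimal vectors of a lattice can form a design of arbitrarily
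large strength.

\section{Lattices, sections and designs}

\subsection{Definitions}

The norm of a vector $x$ is $x\cdot x=|x|^2$, and the determinant of a lattice
is that of its Gram matrices. Let $L\subset\R^n$ be a lattice. A subspace $W$
is called rational if it is spanned by $W\cap L$.

\begin{definition}
Let $\delta_m(L)$ be the least value of $\det(W\cap L)$ over the rational
subspaces $W$ of dimension $m$, with $\delta_0(L)=1$. The subspaces attaining
it are the minimal $m$-sections; their set is denoted by $S_m(L)$. The Rankin
invariant is $\gamma_m(L):=\delta_m(L)/(\det L)^{m/n}$.
\end{definition}

One has $\gamma_{n-m}(L)=\gamma_m(L^*)$, and Minkowski's theorem gives
$\gamma_1(L)\leq n$. For $m\leq n/2$, the lattice $L$ is \emph{$m$-strongly
perfect} if $S_m(L)$ is a Grassmannian $4$-design; it is then a local maximum
of $\gamma_m$ (\cite{BCN}). It is \emph{strongly eutactic} if its minimal
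vectors form a spherical $2$-design.

\subsection{The Barnes-Wall lattices}

Let $n=2^k$. We identify $\R^n$ with $(\R^2)^{\otimes k}$, with orthonormal
basis $(e_u)_{u\in\F_2^k}$. Put $f:=(e_0+e_1)/\sqrt2\in\R^2$. Starting from
$B_0:=\Z$ and $B'_0:=\sqrt2\,\Z$, let
\begin{equation*}
B_k:=e_0\otimes B_{k-1}+f\otimes B'_{k-1},\qquad
B'_k:=e_0\otimes B'_{k-1}+f\otimes B_{k-1}.
\end{equation*}
These are the rational and irrational parts of the balanced Barnes-Wall
lattice of \cite{NRS}. For $k\geq1$ both are similar to $BW_n$. By induction
$\sqrt2B_k\subset B'_k$ and $\sqrt2B'_k\subset B_k$. Writing $(x_0,x_1)$ for
$e_0\otimes x_0+e_1\otimes x_1$, we obtain the squaring construction
(\cite{F1}):
\begin{equation}\label{sq}
B_k=\Big\{(x_0,x_1)\ \Big|\ x_0,x_1\in\tfrac1{\sqrt2}B'_{k-1},\
x_0-x_1\in B_{k-1}\Big\}.
\end{equation}
The same holds with $B$ and $B'$ exchanged.

The maps $X(v):e_u\mapsto e_{u+v}$ and $Y(w):e_u\mapsto(-1)^{w\cdot u}e_u$
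generate an absolutely irreducible extra-special group $E$. Its normalizer in
the orthogonal group is the Clifford group $\Ck$. We shall use the following
classical facts, valid for $k\geq2$ (see \cite{BW}, \cite{NRS},
\cite[\S 5]{Ba}).

\begin{enumerate}
\item The lattice $B_k$ has minimum $1$ and determinant $(n/2)^{-n/2}$. It
contains $\Z^n$, is generated by its minimal vectors, and is similar to its
dual. Moreover $\sqrt2B_2\simeq D_4$ and $\sqrt2B_3\simeq E_8$.

\item $\Ck/E$ is the full orthogonal group of the quadratic form $v\cdot w$ on
$E/\{\pm I\}\simeq\F_2^{2k}$. By Witt's theorem, it is transitive on the
totally isotropic subspaces of any given dimension.

\item A subgroup $\Gk\supset E$ of index $2$ in $\Ck$ preserves $B_k$ and
$B'_k$, and the other elements of $\Ck$ exchange them. For $k\geq4$,
$\Aut(B_k)=\Gk$; in particular $|\Aut(B_k)|\leq2^{5k^2}$.
\end{enumerate}

\begin{theorem}[\cite{V}, \cite{Ba}]\label{ba}
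Let $k\geq3$. The minimal vectors of $B_k$ form a spherical $7$-design, and
$S_m(B_k)$ is a Grassmannian $6$-design for all $m\leq n/2$.
\end{theorem}

\section{The Rankin invariants of $BW_n$}

\subsection{The result}

Let $s(i)$ be the sum of the binary digits of $i$, and let
$\sigma(m):=s(0)+\dots+s(m-1)$. We set
\begin{equation*}
\Delta(m):=
\begin{cases}
\frac34\cdot2^{\lfloor m/2\rfloor-\sigma(m)}&\text{if }m\equiv2\bmod4,\\
2^{\lfloor m/2\rfloor-\sigma(m)}&\text{otherwise.}
\end{cases}
\end{equation*}

The preimage in $E$ of a totally isotropic subspace of dimension $k-j$ is
abelian, and splits $\R^n$ into $2^{k-j}$ common eigenspaces of dimension
$2^j$. Let $\D_j$ be the set of all the eigenspaces obtained in this way. It
is the packing constructed in \cite{CHRSS}, and is a single orbit under $\Ck$
(see \cite[\S 6.1]{Ba}).

\begin{theorem}\label{main}
Let $n=2^k\geq4$.
\begin{enumerate}
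\item For $1\leq m\leq n$, we have $\delta_m(B_k)=\Delta(m)$. Equivalently,
$$\gamma_m(BW_n)=(n/2)^{m/2}\,\Delta(m).$$
\item If $m=2^j$ and $8\leq m\leq n/2$, then $S_m(B_k)=\D_j$.
\end{enumerate}
\end{theorem}

Since $\sigma(2^j)=j2^{j-1}$, we have in particular:

\begin{corollary}
If $m$ is a power of $2$ and $4\leq m\leq n$, then
$\gamma_m(BW_n)=(n/m)^{m/2}$.
\end{corollary}

\noindent{\bf Examples:} Table 1 gives the first values, for the lattice
rescaled to minimum $4$. They are the determinants of the laminated lattices
$\Lambda_m$, $m\leq16$. In this scale $K_{12}$ has determinant $729<1024$, and
the Leech lattice has determinant $1<256=4^{24}\Delta(24)$. So neither of them
is a sublattice of a Barnes-Wall lattice with the same minimum, however large
$n$ may be.

\begin{table}[ht]
\caption{}
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
m&1&2&3&4&5&6&7&8\\
\hline
\sigma(m)&0&1&2&4&5&7&9&12\\
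4^m\Delta(m)&4&12&32&64&128&192&256&256\\
\hline\hline
m&9&10&11&12&13&14&15&16\\
\hline
\sigma(m)&13&15&17&20&22&25&28&32\\
4^m\Delta(m)&512&768&1024&1024&1024&768&512&256\\
\hline
\end{array}
$$
\end{table}

\subsection{Sums of digits}

For $0\leq a\leq m$, let
$$R_m(a):=2^{-a}\,\frac{\Delta(a)\Delta(m-a)}{\Delta(m)}.$$

\begin{lemma}\label{digits}
Let $0\leq a\leq m/2$.
\begin{enumerate}
\item If $a\leq m/2-1$, or if $m\equiv0,\pm1\bmod8$, then $R_m(a)\geq1$.
\item If $m=2^j\geq8$ and $0<a<m/2$, then $R_m(a)>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(a,b):=\sigma(a+b)-\sigma(a)-\sigma(b)-\min(a,b)$. The inequality
$\varphi\geq0$ is known from the edge-isoperimetric problem in the cube
(\cite{H}), but we need slightly more. Separating even and odd integers gives
$\sigma(m)=\sigma(\lceil m/2\rceil)+\sigma(\lfloor m/2\rfloor)+\lfloor m/2\rfloor$,
whence
\begin{align}
\varphi(2x,2y)&=2\varphi(x,y),\label{r1}\\
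\varphi(2x,2y+1)&=\varphi(x,y)+\varphi(x,y+1),\label{r2}\\
\varphi(2x+1,2y+1)&=\varphi(x+1,y)+\varphi(x,y+1)+\eta,\label{r3}
\end{align}
where $\eta=0$ if $x=y$ and $\eta=1$ otherwise. As $\varphi$ is symmetric and
$\varphi(0,b)=0$, induction on $a+b$ shows that $\varphi(a,b)\geq0$.

Assume that $|a-b|\geq2$ and that $4$ divides neither $a$ nor $b$. We claim
that $\varphi(a,b)\geq1$. If both are odd, this is (\ref{r3}). If both are
even, (\ref{r1}) and the odd case give $\varphi(a,b)\geq2$. If $a=2x$ and
$b=2y+1$, then $x$ is odd and differs from $y$ and from $y+1$. One of these two
numbers is odd, and we conclude by (\ref{r2}) and the odd case.

Write $\Delta(m)=\xi(m)2^{m/2-\sigma(m)}$, where
$\xi(m)=1,\ 1/\sqrt2,\ 3/4,\ 1/\sqrt2$ for $m\equiv0,1,2,3\bmod4$
respectively. With $b:=m-a\geq a$, we have
$$R_m(a)=2^{\varphi(a,b)}\,\xi(a)\xi(b)/\xi(m).$$
This equals $2^{\varphi(a,b)}$ if $4$ divides $a$ or $b$, and is at least
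$2^{\varphi(a,b)-1}$ in all cases. By the claim, $R_m(a)\geq1$ when
$b-a\geq2$. If $b-a\leq1$ and $m\equiv0,\pm1\bmod8$, then $4$ divides $a$ or
$b$. This proves (1).

In the situation of (2), $a=2^ia'$ and $b=2^ib'$ with $a'\neq b'$ both odd. If
$i\geq1$, then $\varphi(a,b)\geq2^i\geq2$. In all cases $\varphi(a,b)\geq1$,
and this part of the argument applies to any power of $2$ in place of $m$. If
$i=0$, write $a=2x+1$ and $b=2y+1$, so that $x+y+1=m/2$. Since $m/4\geq2$, one
of $x$, $x+1$ lies outside $\{0,m/4,m/2\}$. One of the first two terms on the
right of (\ref{r3}) is therefore positive, and again $\varphi(a,b)\geq2$. Hence
$R_m(a)\geq2$.
\end{proof}

\subsection{Splitting a section}

Let $\PP:=\{X(v)Y(w)\mid v\cdot w=0\}$. Its $n(n+1)/2$ elements are symmetric
and have square $I$. They form an orthogonal basis of the space of symmetric
matrices, for the scalar product $\tr(AA')$. Any two of them commute or
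anticommute.

Let $W$ be a subspace of dimension $m$, and let $P\in\PP$. We denote by $P_W$
the endomorphism $\pr_W\circ P$ of $W$, where $\pr_W$ is the orthogonal
projection. We set
$$a(P):=\dim\big(W\cap\ker(P-I)\big),\qquad
b(P):=\dim\big(W\cap\ker(P+I)\big).$$
These are the multiplicities of $1$ and $-1$ as eigenvalues of $P_W$.

\begin{lemma}\label{split}
Let $k\geq3$, and assume that Theorem \ref{main}(1) holds for $B_{k-1}$. Let
$W$ be rational for $B_k$, of dimension $m\leq n/2$. Let
$P\in\PP\setminus\{I\}$ be such that $a=a(P)$ and $b=b(P)$ satisfy
$R_m(a)\geq1$ and $R_m(b)\geq1$. Then
$$\det(W\cap B_k)\geq\Delta(m).$$
If equality holds, then $a=b$, $R_m(a)=1$, and all the eigenvalues of $P_W$
belong to $\{0,1,-1\}$.
\end{lemma}

\begin{proof}
We apply an element of $\Ck$, and exchange $a$ and $b$ if necessary, so that
$P(x_0,x_1)=(x_0,-x_1)$. This may replace $B_k$ by $B'_k$, which is harmless
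since $B_{k-1}\simeq B'_{k-1}$. Let $N:=W\cap B_k$ and $d:=\det N$.

On $W$, the quadratic form $|x_0|^2$ is given by $(I+P_W)/2$. It has the
eigenvalue $1$ with multiplicity $a$, the eigenvalue $0$ with multiplicity
$b$, and $c:=m-a-b$ other eigenvalues $y_1,\dots,y_c\in(0,1)$. These are the
squared cosines of the remaining principal angles between $W$ and $\ker(P-I)$.

The map $\pi:(x_0,x_1)\mapsto x_1$ has rank $m-a$ on $W$, and the product of
the squares of its non zero singular values is $\prod(1-y_i)$. Therefore
$$\det(N\cap\ker\pi)\,\det(\pi N)=d\prod_{i=1}^c(1-y_i).$$
By (\ref{sq}), $N\cap\ker\pi$ is a sublattice of rank $a$ of
$e_0\otimes B_{k-1}$, and $\pi N$ is a sublattice of rank $m-a$ of
$B'_{k-1}/\sqrt2$. The left hand side is thus at least
$2^{a-m}\Delta(a)\Delta(m-a)$. We argue in the same way with the other
projection, and obtain
\begin{equation}\label{two}
\begin{aligned}
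d\prod(1-y_i)&\geq2^{2a-m}R_m(a)\Delta(m),\\
d\prod y_i&\geq2^{2b-m}R_m(b)\Delta(m).
\end{aligned}
\end{equation}
We multiply these inequalities and use $y(1-y)\leq1/4$. Since
$2a+2b-2m=-2c$, the powers of $2$ cancel, and
$$d^2\geq R_m(a)R_m(b)\Delta(m)^2\geq\Delta(m)^2.$$
If $d=\Delta(m)$, then $R_m(a)=R_m(b)=1$, all the $y_i$ are equal to $1/2$, and
equality holds in (\ref{two}). The first equality reads $-c=2a-m$, that is
$a=b$.
\end{proof}

One cannot work with a fixed $P$, because $R_m(a)$ can be smaller than $1$,
even for $a=\lfloor m/2\rfloor$. The next lemma provides a suitable one.

\begin{lemma}\label{choice}
Let $n\geq16$, and let $W$ be a subspace of dimension $m\geq1$.
\begin{enumerate}
\item The elements $P\in\PP$ with $\max(a(P),b(P))>m/2$ commute pairwise.
\item If $2\leq m\leq n/2-2$, there exists $P\in\PP$ with
$\max(a(P),b(P))\leq m/2-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
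Two elements as in (1) have a common eigenvector in $W$, so they do not
anticommute.

For (2), we apply Parseval's identity in the basis $\PP$ to the matrix
$(xy^t+yx^t)/2$. It gives
$$\sum_{P\in\PP}(x\cdot Py)^2=\frac n2\big(|x|^2|y|^2+(x\cdot y)^2\big).$$
We let $x$ and $y$ run over an orthonormal basis of $W$, and find
$$\frac1{|\PP|}\sum_{P\in\PP}\tr(P_W^2)=\frac{m(m+1)}{n+1}.$$
If (2) fails, then $\tr(P_W^2)\geq\lfloor m/2\rfloor$ for all $P\in\PP$, so
$(n+1)\lfloor m/2\rfloor\leq m(m+1)$. For even $m$ this means $n\leq2m+1$,
which is excluded. For odd $m$ it means
$$n\leq2m+3+\frac4{m-1}.$$
This contradicts $n\geq16$ if $m=3$ or $5$, and $n\geq2m+4$ if $m\geq7$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(1) The lattices $A_1\subset A_2\subset A_3\subset D_4\subset D_5\subset
E_6\subset E_7\subset E_8$ are the densest in their dimensions (see
\cite{CS}). Rescaled to minimum $1$, their determinants are
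$\Delta(1),\dots,\Delta(8)$. This settles $k=2$ and $k=3$. We now assume
$k\geq4$ and proceed by induction.

From $s(i)+s(n-1-i)=k$ we get $\sigma(n-m)=\sigma(m)+k(n/2-m)$. It follows that
$(n/2)^{m/2}\Delta(m)$ is invariant under $m\mapsto n-m$. So is
$\gamma_m(B_k)$, because $B_k$ is similar to its dual. Hence we may assume
$1\leq m\leq n/2$. The inclusion $e_0\otimes B_{k-1}\subset B_k$ shows that
$\delta_m(B_k)\leq\Delta(m)$.

Conversely, let $W$ be rational of dimension $m$. If $2\leq m\leq n/2-2$, we
take $P$ as in Lemma \ref{choice}(2). Otherwise $m\in\{1,n/2-1,n/2\}$, so
$m\equiv0,\pm1\bmod8$. We then take $P$ with $\max(a(P),b(P))\leq m/2$; it
exists by Lemma \ref{choice}(1), since the elements of $\PP$ do not all
commute. In both cases $P\neq I$, and Lemmas \ref{digits}(1) and \ref{split}
give $\det(W\cap B_k)\geq\Delta(m)$.

\smallskip

(2) The subspace $e_0\otimes\dots\otimes e_0\otimes\R^m$ belongs to $\D_j$. It
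meets $B_k$ and $B'_k$ in copies of $B_j$ and $B'_j$, of determinant
$\Delta(m)$. As $\D_j$ is its orbit under $\Ck$, we have
$\D_j\subset S_m(B_k)$.

Now let $W\in S_m(B_k)$. Call $P\in\PP$ \emph{large} if
$\max(a(P),b(P))>m/2$. If $P$ is not large, Lemma \ref{split} applies, because
$8$ divides $m$, and equality holds. With Lemma \ref{digits}(2), two
possibilities remain. Either $a=b=m/2$, and then $PW=W$; or $P_W=0$, and then
$PW\perp W$. In both cases $\tr(\pr_WP)=0$.

The expansion of $\pr_W$ in the basis $\PP$ therefore involves only large
elements. They commute, so they span a totally isotropic subspace of
$\F_2^{2k}$. After applying an element of $\Ck$, we may assume that they are of
the form $Y(w)$; the alternative above remains valid for the elements which are
not large. Now $\pr_W$ is diagonal, and $W$ is spanned by the $e_u$, $u\in T$,
for some $T\subset\F_2^k$ with $|T|=m$.

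For $v\neq0$, an eigenspace of $X(v)$ meets $W$ in dimension at most $m/2$. So
$X(v)$ is not large, and $T+v$ is either equal to $T$ or disjoint from $T$.
Consequently $T$ is a coset of a linear subspace $U$ of dimension $j$. Then $W$
is a common eigenspace of the $Y(w)$, $w\in U^\perp$, and $W\in\D_j$. \qed

\section{The number of strongly perfect lattices}

\subsection{The result}

\begin{theorem}\label{many}
Let $n=2^k$ be large enough, and let $M$ be an integer with
$1\leq M\leq n^{1/4}/10$. There exist at least
$$\Big(\frac{n^{1/4}}{4M}\Big)^{n^2}$$
pairwise non similar lattices $L\subset\R^n$ with the following properties.
\begin{enumerate}
\item The minimal vectors of $L$ form a spherical $7$-design, and $S_m(L)$ is a
Grassmannian $6$-design for all $m\leq M$. In particular $L$ is a local maximum
of each of $\gamma_1,\dots,\gamma_M$.
\item $\Aut(L)=\{\pm I\}$.
\item $L^*$ is not strongly eutactic, hence not strongly perfect.
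\item The packing density of $L$ is at least $\frac12(2M)^{-n}$.
\end{enumerate}
\end{theorem}

For $M=1$, the density in (4) is the Minkowski-Hlawka bound up to a constant
factor. Strongly perfect lattices are perfect (\cite{V}), and there are at most
$\exp(O(n^2\log n))$ classes of perfect lattices in dimension $n$ (\cite{W}).
Hence:

\begin{corollary}
For $n=2^k\to\infty$, the number of similarity classes of strongly perfect
lattices of dimension $n$ is $\exp(\Theta(n^2\log n))$. For fixed
$\varepsilon\in(0,1/4)$, the same holds for the lattices which are $m$-strongly
perfect for all $m\leq n^{1/4-\varepsilon}$.
\end{corollary}

\subsection{Lattices containing $B_k$}

From now on $k\geq4$ and $B:=B_k$.

\begin{definition}
Let $1\leq M\leq n/2$. A lattice $L$ with $B\subset L\subset\R^n$ is called
$M$-admissible if $|x|>M$ for all $x\in L\setminus B$.
\end{definition}

\begin{lemma}\label{adm}
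If $L$ is $M$-admissible, then $S_m(L)=S_m(B)$ for all $m\leq M$. Any
similarity between two $M$-admissible lattices belongs to $\Gk$.
\end{lemma}

\begin{proof}
According to the class of $m$ modulo $4$, the ratio $\Delta(m+1)/\Delta(m)$ is
$2^{-s(m)}$ times $1$, $3/2$, $4/3$ or $2$, the factor $1$ occurring when $4$
divides $m$. So $\Delta$ is non increasing.

Let $N\subset L$ be a sublattice of rank $m\leq M$, with
$\det N\leq\Delta(m)$. It is enough to prove that $N\subset B$. We construct a
basis $v_1,\dots,v_m$ of $N$ which is contained in $B$, and whose Gram-Schmidt
vectors have norm at most $m$. Assume that $v_1,\dots,v_i$ are found, with
$0\leq i<m$, and span a primitive sublattice $N_i$ of $N$. By Theorem
\ref{main}, $\det N_i\geq\Delta(i)\geq\Delta(m)$. The projection of $N$ on
$N_i^\perp$ thus has determinant at most $1$, and by Minkowski's theorem it
contains a primitive vector of norm at most $m$. We lift this vector to $N$ and
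reduce it modulo $N_i$. The resulting vector $v_{i+1}$ has norm at most
$m+im/4\leq m^2\leq M^2$, so it lies in $B$.

Finally, an admissible lattice has the same minimal vectors as $B$, and they
generate $B$. A similarity between two such lattices therefore preserves $B$.
\end{proof}

Let $\rho$ be the radius of a ball of $\R^n$ of volume $\sqrt{\det B}$. The
unit ball has volume at most $(2\pi e/n)^{n/2}$, so
\begin{equation}\label{rho}
\rho^2\geq\frac{\sqrt{2n}}{2\pi e},\qquad\text{and}\qquad\rho\geq0.28\,n^{1/4}.
\end{equation}
By Stirling's formula, the two sides of the first inequality are asymptotically
equivalent.

\begin{lemma}\label{count}
At most $\big((r+n^{3/10})/\rho\big)^n$ vectors of $B$ have length at most $r$.
\end{lemma}

\begin{proof}
Let $\mu_k$ be the covering radius of $B_k$. This lattice contains
$e_0\otimes B_{k-1}$, and its projection on the orthogonal complement is a copy
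of $B'_{k-1}/\sqrt2$. So $\mu_k^2\leq\frac32\mu_{k-1}^2$ for $k\geq2$. As
$B_1=\Z^2$, we get $\mu_k^2\leq(3/2)^k\leq n^{3/5}$. The Voronoi cells of the
vectors in question lie in the ball of radius $r+\mu_k$, and we compare
volumes.
\end{proof}

\begin{lemma}\label{eigen}
Let $p$ be an odd prime, and let $g\in\Gk$, $g\neq\pm I$. Then $g$ has at most
$np^{3n/4}$ eigenvectors in $B/pB$.
\end{lemma}

\begin{proof}
As $E$ is absolutely irreducible, there exists $x\in E$ such that the element
$h:=gxg^{-1}x^{-1}$ of $E$ is not $I$. Either $h=-I$, or $h$ is conjugate to
$-h$ in $E$. In both cases, its fixed space in $B/pB$ has dimension at most
$n/2$. If $U$ is an eigenspace of $g$ in $B/pB$, then $h$ fixes $U\cap xU$
pointwise. So $2\dim U-n\leq n/2$, and there are at most $n$ eigenspaces.
\end{proof}

To a prime $p$ and a subspace $C$ of $B/pB$ we associate the lattice
$$L_C:=\{x/p\mid x\in B,\ x\bmod pB\in C\}.$$
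It contains $B$ with index $|C|$, it determines $C$, and $gL_C=L_{gC}$ for
$g\in\Gk$.

\subsection{Proof of Theorem \ref{many}}

We choose a prime $p$ with
$$\tfrac12(\rho/M)^n\leq p\leq(\rho/M)^n.$$
By (\ref{rho}), $\rho/M\geq2.8$, so $p>2^{n+1}$ for large $n$. We let $C$ run
over the lines of $B/pB$, whose number is at least $p^{n-1}$.

If $L_C$ is not $M$-admissible, then $C$ is spanned by the class of a vector
$x\in B$ with $|x|\leq pM$. The vectors $x$ and $-x$ give the same line. By
Lemma \ref{count}, the proportion of such lines is at most
$$\frac1{2p^{n-1}}\Big(\frac{pM+n^{3/10}}{\rho}\Big)^n
\leq\frac12\Big(1+\frac{n^{3/10}}{p}\Big)^n=\frac12+o(1).$$
By Lemma \ref{eigen}, the proportion of lines fixed by some
$g\in\Gk\setminus\{\pm I\}$ is at most $2^{5k^2}np^{1-n/4}=o(1)$. Hence, for
large $n$, at least $p^{n-1}/3$ lines are of neither kind.

The corresponding lattices satisfy (1) and (2), by Lemma \ref{adm} and Theorem
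\ref{ba}. They have minimum $1$, so their density is $2^{-n}p/\rho^n$, which
gives (4). By Lemma \ref{adm} again, they fall into at least
$$\frac{p^{n-1}}{3|\Gk|}\geq
\frac{(\rho/M)^{n^2}}{3\cdot2^{5k^2}(2\rho)^n}$$
similarity classes. The denominator is $\exp(O(n\log n))$, and
$\rho/M\geq1.12\,n^{1/4}/(4M)$. This yields the announced number of classes for
large $n$.

It remains to prove (3) for such a lattice $L$. Let $Y$ be the set of minimal
vectors of $L^*$, and let $\nu$ be their norm. From $\Z^n\subset B\subset L$ we
get $L^*\subset\Z^n\subset B$, so $\nu$ is an integer. Moreover
$\nu=\gamma_1(L)\gamma_1(L^*)\leq n^2<p$. Two minimal vectors which are
congruent modulo $2L^*$ are equal or opposite, so $|Y|\leq2^{n+1}<p$. If $Y$
were a $2$-design, we would have, for all $x\in L$,
$$|Y|\,\nu\,x=n\sum_{y\in Y}(x\cdot y)\,y\in B.$$
Since $L/B$ has order $p$, the prime $p$ would divide $|Y|\nu$, a
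contradiction. \qed

\section{Even unimodular lattices}

The classifications in small dimensions sometimes assume that both $L$ and
$L^*$ are strongly perfect. This additional hypothesis does not restore
scarcity, and neither does unimodularity.

\begin{theorem}\label{unimod}
Let $0<\varepsilon<1/16$, and let $n=2^k$ with $k$ odd and large enough. There
exist at least $n^{(1/16-\varepsilon)n^2}$ pairwise non isometric even
unimodular lattices of dimension $n$, whose minimal vectors form a spherical
$7$-design, whose automorphism group is $\{\pm I\}$, and whose minimum is at
least $(1-\varepsilon)n/(2\pi e)$.
\end{theorem}

\begin{remark}
The value $n/(2\pi e)$ is asymptotically the minimum guaranteed by the theorem
of Conway and Thompson (see \cite{MH}), in which no design property is
required.
\end{remark}

\begin{proof}
Let $\lambda:=\sqrt{n/2}$. As $k$ is odd, $\sqrt\lambda B$ is even unimodular
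(see \cite[\S 5]{Ba}). By the prime number theorem, for large $n$ there is an
odd prime $p$ with
$$(1-\varepsilon)\rho^2\leq p\leq(1-\varepsilon/2)\rho^2.$$
The form $\lambda\,x\cdot y$ has determinant $1$ on $B$, and $4$ divides $n$.
So it induces on $B/pB$ a non degenerate form of Witt index $n/2$. We choose $C$
uniformly among the maximal totally isotropic subspaces. Their number is
$$\prod_{i=0}^{n/2-1}(p^i+1)\geq p^{n(n-2)/8}=n^{(1/16-o(1))n^2}.$$

The norms of the lattice $\sqrt{p\lambda}\,L_C$ are the numbers
$\lambda|x|^2/p$ with $x\in B$ and $x\bmod pB\in C$, which are even integers.
Its determinant is $p^n/|C|^2=1$. It is therefore even unimodular. If $L_C$ is
$1$-admissible, its minimal vectors form a $7$-design, and by (\ref{rho}) the
rescaled lattice has minimum $p\lambda\geq(1-\varepsilon)n/(2\pi e)$.

There are $(p^{n/2}-1)(p^{n/2-1}+1)$ non zero isotropic vectors in $B/pB$. By
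Witt's theorem, each of them lies in $C$ with probability
$1/(p^{n/2-1}+1)$. By Lemma \ref{count}, the probability that $L_C$ is not
$1$-admissible is at most
$$p^{1-n/2}\Big(\frac{p+n^{3/10}}{\rho}\Big)^n
\leq p\,(1-\varepsilon/2)^{n/2}\Big(1+\frac{n^{3/10}}p\Big)^n.$$
This tends to $0$, because $p$ has the order of $\sqrt n$.

Next, we fix $g\in\Gk\setminus\{\pm I\}$ and bound the probability that $gC=C$.
Let $x$ be a uniform non zero element of $C$. It is a uniform non zero isotropic
vector, so by Lemma \ref{eigen} it is an eigenvector of $g$ with probability at
most $np^{2-n/4}$. Given $x$, the space $C/\langle x\rangle$ is a uniform
maximal totally isotropic subspace of $x^\perp/\langle x\rangle$. If $x$ is not
an eigenvector, the conditional probability that $gx\in C$ is therefore at most
$p^{2-n/2}$. Summing over $g$, we find that $C$ has a stabilizer larger than
$\{\pm I\}$ with probability at most $2^{5k^2}(n+1)p^{2-n/4}=o(1)$.

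So almost every $C$ gives a lattice with the required properties. By Lemma
\ref{adm}, an isometry class arises from at most $2^{5k^2}$ of these subspaces.
\end{proof}

\end{document}
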